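\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}

\title{Multi-bubble solutions and failure of global attraction for the degenerate Keller-Segel system in the diffusion-dominated regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the diffusion-dominated regime, the degenerate Keller-Segel system has a single stationary state of each mass, up to translations. We show that this state does not attract all bounded solutions of finite mass, in every dimension $N\ge4$ and for every exponent $m>2-\frac2N$. Given any finite list of masses, we construct a solution that converges to a sum of stationary states with these masses whose mutual distances tend to infinity, although the interaction is purely attractive. In particular, the minimizer of the free energy is not asymptotically stable in $L^1\cap L^\infty$, even modulo translations. The bubbles are pulled apart by an infinite chain of small bubbles, which has arbitrarily small mass and infinite first moment. We also prove, for all $N\ge3$, that no solution disperses completely.
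\end{abstract}

\section{Introduction}

This paper concerns the large time behavior of the Keller-Segel system with porous medium diffusion
$$
{\rm (KS)}\qquad
\left\{
\begin{array}{ll}
\rho_t=\nabla\cdot\big(\nabla\rho^m-\rho\nabla c\big), & x\in\R^N,\ t>0,\\
c=\Gamma*\rho, & x\in\R^N,\ t>0,\\
\rho(x,0)=\rho_0(x), & x\in\R^N,
\end{array}
\right.
$$
for $N\ge3$ and $m>2-\frac2N$. Here $\Gamma(x)=\frac{1}{(N-2)\omega}|x|^{2-N}$ and $\omega=|S^{N-1}|$. We use the class of data of Carrillo and Sugiyama \cite{CS}, and call $\rho_0\not\equiv0$ \emph{admissible} if $0\le\rho_0\in L^1\cap L^\infty(\R^N)$ and $\rho_0^m\in H^1(\R^N)$. The free energy and its dissipation are
$$
E[\rho]=\frac1{m-1}\int\rho^m\,dx-\frac12\int\rho\,\Gamma*\rho\,dx,\qquad
D[\rho]=\int_{\{\rho>0\}}\frac{|\nabla\rho^m-\rho\nabla\Gamma*\rho|^2}{\rho}\,dx .
$$
Above the critical exponent $2-\frac2N$, studied in \cite{BCL}, diffusion prevails at high densities and attraction at low ones. The following is known in this regime.
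\begin{itemize}
\item[(I)] Solutions are global and uniformly bounded \cite{S,BRB}.
\item[(II)] For each $M>0$ there is, up to translations, exactly one bounded stationary state $U_M$ of mass $M$. It is radially decreasing, continuous and compactly supported, and its translates are the minimizers of $E$ with mass $M$. This is the main theorem of \cite{CS}, which builds on \cite{LY,Str,KY,CHVY}.
\item[(III)] Radial compactly supported solutions converge to $U_M$ \cite{KY}. For the planar system, convergence holds without symmetry when the second moment is finite \cite{CHVY}. Weakly confining kernels on the line are treated in \cite{Shu}.
\end{itemize}
These facts suggest that $U_M$ attracts every solution, and the obstacle to a proof is a possible escape of mass to infinity; see the survey \cite{CCY}. Carrillo and Sugiyama \cite{CS} left open the asymptotic profile of a general solution. They asked whether convergence to $U_M$ could coexist, for some $m$, with dispersion like that of the Barenblatt solutions. We show that such dispersion never occurs, and that for $N\ge4$ there is nevertheless a third behavior.

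\begin{defn}
A \emph{solution} of (KS) is a function $\rho\ge0$ with $\rho\in L^\infty(0,T;L^1\cap L^\infty)$ and $\rho^m\in L^2(0,T;H^1)$ for all $T$, which satisfies (KS) in the sense of distributions.
\end{defn}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, $\|\cdot\|_*=\|\cdot\|_1+\|\cdot\|_\infty$, and $B_R(y)$ for the ball of center $y$ and radius $R$. The main result is the following.

\begin{thm}\label{main}
Let $N\ge4$, $m>2-\frac2N$, $J\ge2$ and $M_1,\dots,M_J>0$. There is an admissible datum $\rho_0$ of mass $M_1+\dots+M_J$ whose solution has the following properties.
\begin{enumerate}
\item[(i)] For suitable points $x_i(t)\in\R^N$,
$$
\lim_{t\to\infty}\Big\|\rho(t)-\sum_{i=1}^JU_{M_i}(\cdot-x_i(t))\Big\|_*=0 .
$$
\item[(ii)] For $i\neq j$ and large $t$, we have $t^{1/(N+1)}\le|x_i(t)-x_j(t)|\le Ct^{1/N}$.
\item[(iii)] $\int|x|^s\rho_0\,dx<\infty$ for some $s>0$. Moreover, $\rho_0$ can be chosen arbitrarily close in $\|\cdot\|_*$ to a sum of translates of $U_{M_1},\dots,U_{M_J}$.
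\end{enumerate}
\end{thm}

Take $J=2$ and $M_2$ small. Since $U_\mu$ depends continuously on $\mu$ and $\|U_\mu\|_*\to0$ as $\mu\to0$, we obtain:

\begin{cor}
Let $N\ge4$, $m>2-\frac2N$ and $M,\epsilon>0$. There is an admissible datum of mass $M$ such that
$$
\|\rho_0-U_M\|_*<\epsilon\qquad\mbox{and}\qquad\liminf_{t\to\infty}\ \inf_{y\in\R^N}\|\rho(t)-U_M(\cdot-y)\|_1>0 .
$$
\end{cor}

Our second result excludes dispersion, with no assumption on symmetry or moments.

\begin{thm}\label{nodisp}
Let $N\ge3$ and $m>2-\frac2N$. For every admissible datum, $E[\rho(t)]$ becomes negative in finite time, and
$$
\liminf_{t\to\infty}\ \sup_{y\in\R^N}\int_{B_1(y)}\rho(x,t)\,dx>0 .
$$
\end{thm}

The data of Theorem \ref{main} have infinite first moment. We do not decide whether solutions with finite first moment converge, and Theorem \ref{main} makes no claim for $N=3$. Tails are known to influence the dynamics of the classical planar model at critical mass \cite{BCC,BC}, where they act on the scale of a single bubble. There is no such free scale here, and the mechanism is different.

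The idea is that a chain of small bubbles behaves like a stretched string. If $n$ bubbles of total mass $\delta$ are evenly spaced on a segment of length $L$, neighbors attract each other with a force of order $\delta^2n^{N-3}L^{1-N}$. When $N\ge4$ and $n$ is large, this exceeds the attraction between two unit masses at distance $L$, however small $\delta$ is. We attach an infinite chain of this kind to the $J$-th large bubble, which swallows it bead by bead. The far part of the chain resists being dragged, and the resulting tension pulls the large bubbles apart forever. The accretion supplies the energy.

Such a chain is very unstable forward in time. Backward in time it is the gradient flow of a convex function, as is familiar for singular repulsion on the line \cite{CFP}. We therefore construct it backward, and use Brouwer's theorem to select data for (KS) that follow it. The topological treatment of unstable directions is borrowed from constructions of multi-solitons \cite{CMM}, and our barriers are in the spirit of \cite{KY}. The proof of Theorem \ref{nodisp} uses an auxiliary function of the type introduced by Weinberger \cite{W}.

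Section \ref{sec:chain} constructs the chain for point masses. In Section \ref{sec:pde} we show that a bubble stays confined in a weak external field and can absorb a small bubble, and we then prove Theorem \ref{main}. Section \ref{sec:nodisp} contains the proof of Theorem \ref{nodisp}.

\section{A chain of sticky particles}\label{sec:chain}

Let $N\ge4$ and $M=M_1+\dots+M_J$. We use parameters $B\ge1$, $A$ and $k_0>J$, chosen in this order, and a last index $n\in\{4k_0,4^2k_0,\dots\}$. The constants implied by $\lesssim$ and $\simeq$ may depend on $N$, $m$, the $M_i$, $A$ and $B$. They do not depend on $k_0$, $n$, the indices or the time. Set
$$
t_k=k^{NA}\quad(k\ge k_0),\qquad\mu_k=k^{-11/10}\quad(k>k_0),\qquad\phi(r)=\omega^{-1}r^{1-N}.
$$
For $k_0<k\le n$ and $t\in[t_{k-1},t_k)$ we consider points $X_i(t)\in\R$, increasing in the label $i\in\cI_k=\{1,\dots,J\}\cup\{k,\dots,n\}$. Particle $i$ has mass $\mu_i$, where
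$$
\mu_i=M_i\quad(i<J),\qquad\mu_J=M_J-\sum_{l=k}^\infty\mu_l\ge M_J/2 .
$$
The particles with labels above $k_0$ are called \emph{beads}. The motion is given by
\begin{equation}\label{ode}
\dot X_i=\sum_{j\ne i}\mu_j\operatorname{sgn}(j-i)\,\phi(|X_j-X_i|),
\end{equation}
and we require that bead $k$ collide with particle $J$ at time $t_k$ and stick to it.

For the norm $\|X\|^2=\sum\mu_iX_i^2$, equation \eqref{ode} reads $\dot X=\nabla I(X)$, where
$$
I(X)=\sum_{i<j}\mu_i\mu_j\Gamma(X_j-X_i).
$$
Extended by $+\infty$ outside the cone of strictly increasing configurations, $I$ is convex and lower semicontinuous. By \cite[Chapter 3]{Br}, \eqref{ode} can be solved backward from any nondecreasing configuration $X(t_k)$. The solution is strictly increasing in $i$ for $t<t_k$, and
\begin{equation}\label{evi}
I(X(t))\le I(Y)+\frac{\|X(t_k)-Y\|^2}{2(t_k-t)}\qquad\mbox{for every }Y .
\end{equation}
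We start from $X_i(t_n)=in^A$ for $i\le J$. For $k=n,n-1,\dots,k_0+1$ we put $X_k(t_k)=X_J(t_k)$ and solve backward to $t_{k-1}$. Finally we translate so that $X_J(t_{k_0})=0$.

If $i'$ is the label preceding $i$, we define the \emph{gap} $g_i=X_i-X_{i'}$, the moment $Z_i=\sum_{j<i}\mu_jX_j$ and the \emph{tension}
\begin{equation}\label{tension}
F_i=\sum_{j<i\le l}\mu_j\mu_l\,\phi(X_l-X_j)=\dot Z_i=-\sum_{l\ge i}\mu_l\dot X_l .
\end{equation}
Both $g_i$ and $Z_i$ are continuous as long as the label $i$ is present, and $\mu_i\mu_{i'}\phi(g_i)\le F_i\le M^2\phi(g_i)$. Since $\phi$ decreases, the other particles can only pull two neighbors apart. Hence
\begin{equation}\label{growth}
\frac{d}{dt}g_i^N\ge-NM/\omega .
\end{equation}

\begin{prop}\label{chain}
Let $A>(N+1)(240B+1921)$ and let $k_0$ be large enough. For $k_0<k\le n$ and $t\in[t_{k-1},t_k)$:
\begin{enumerate}
\item[(i)] $k^{-3}(t_k-t)^{1/N}\lesssim g_k\lesssim(t_k-t)^{1/N}$;
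\item[(ii)] $g_l\ge\max(l,k)^B\,t^{1/(N+1)}$ for $l\in\cI_k\setminus\{1,k\}$;
\item[(iii)] $X_J-X_1\lesssim t^{1/N}$;
\item[(iv)] $|X_J|\lesssim k^{A+2}$, and $g_l\lesssim l^A$ for $l\ge k$.
\end{enumerate}
\end{prop}

The essential point is that (iii) is uniform in $n$. The large particles start at bounded distances from each other, and by (ii) they separate.

\begin{proof}
{\it Step 1: Energy and length.} The upper bounds on the gaps in (i) and (iv) follow from \eqref{growth}, since $g_l$ vanishes at $t_l$.

Write $I(t)=I(X(t))$, where bead $k$ is regarded as absorbed at $t=t_k$. In \eqref{evi}, let $Y$ be obtained from $X(t_k)$ by moving all the beads $k,\dots,n$ to the right by $(t_k-t)^{1/N}$. No distance decreases, and the only new interaction is between $J$ and $k$. Thus
$$
I(t)\le I(t_k)+C(t_k-t)^{-(N-2)/N}.
$$
We have $t_j-t_{j-1}\simeq j^{NA-1}$ and $I(t_n)\lesssim n^{-A(N-2)}$, so summing over the later intervals gives
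\begin{equation}\label{I}
I(t)\lesssim k\,(t_k-t)^{-(N-2)/N}.
\end{equation}
Since $\dot I=\|\dot X\|^2$, the Cauchy-Schwarz inequality on dyadic intervals of $t_k-t$ yields
\begin{equation}\label{length}
\int_t^{t_k}\|\dot X\|\lesssim k\,(t_k-t)^{1/N},\qquad\int_{t_{k_0}}^{t_k}\|\dot X\|\lesssim k^{A+2}.
\end{equation}
This completes (iv).

Let $L=\max(l,k)$, so that $\mu_l,\mu_{l'}\gtrsim L^{-2}$. From $\mu_l\mu_{l'}\Gamma(g_l)\le I$ we get $g_l\gtrsim L^{-3}(t_k-t)^{1/N}$, which completes (i). If $l\ne k$, the same bound on the next interval (or the terminal condition, if $k=n$) gives $g_l(t_k)\gtrsim L^{-3}k^{A-1}$. Also $|g_l(t)-g_l(t_k)|\lesssim L^2(t_k-t)^{1/N}\lesssim L^5g_l(t)$ by \eqref{length}. Therefore
\begin{equation}\label{near}
g_l(t)\gtrsim L^{-8}k^{A-1}\qquad(l\neq k).
\end{equation}

{\it Step 2: The chain pulls.} For $k_0\le k\le n/4$ we claim that
\begin{equation}\label{pull}
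P:=\max_{[t_k,t_{4k}]}X_J-X_1(t_k)\gtrsim k^{A+1/8}.
\end{equation}
In this step we take $X_1(t_k)$ as origin. All later positions are nonnegative, because $\dot X_1>0$. For $2k<j\le4k$, the function $Z_j$ increases, and at time $t_j$ all particles with labels below $j$ lie in $[0,P]$. So $0\le Z_j\le MP$ on $[t_k,t_j]$. This has two consequences:
$$
\int_{t_k}^{t_{2k}}F_j\,dt\le MP,\qquad\qquad k\mu_{4k}X_{3k}\le Z_{4k}\le MP\quad\mbox{on }[t_k,t_{2k}].
$$
By the second, the average of the gaps $g_{2k+1},\dots,g_{3k}$ is $\lesssim Pk^{-9/10}$. By convexity of $\phi$, the average of the corresponding tensions is $\gtrsim k^{-11/5}(Pk^{-9/10})^{1-N}$. The first inequality now gives
$$
P^N\gtrsim k^{NA+\frac9{10}(N-1)-\frac{11}5}\ge k^{NA+N/8},
$$
because $N\ge4$.

{\it Step 3: Proof of (iii).} Let $K_0^N=1+4^{NA}NM/\omega$. We show by descending induction that $g_i(t_k)\le K_0k^A$ for $2\le i\le J$ and $k=n,n/4,\dots,k_0$. Together with \eqref{growth} this implies (iii).

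The bound holds for $k=n$. If it holds for $4k$, then $X_J-X_1\lesssim k^A$ on $[t_k,t_{4k}]$ by \eqref{growth}. By \eqref{pull} and the monotonicity of $X_1$, each of $X_1,\dots,X_J$ then advances by $\gtrsim k^{A+1/8}$ during this interval. Hence $\int_{t_k}^{t_{4k}}F_i\gtrsim k^{A+1/8}$ for $2\le i\le J$. If $g_i\ge k^A$ on the whole interval, the same integral would be $\lesssim k^A$, which is impossible for large $k_0$. So $g_i<k^A$ at some time, and \eqref{growth} gives $g_i(t_k)\le K_0k^A$.

{\it Step 4: Remote beads.} Let $l>k^{240}$, $q=\lfloor l^{1/240}\rfloor\ge k$ and $p=q^2$. We first find a wide gap that screens bead $l$ from the collisions. By \eqref{tension}, $F_l\lesssim l^{-1/20}\|\dot X\|\le p^{-6}\|\dot X\|$. Using \eqref{length} and the upper bound in (i), we get
$$
\int_{t_q}^{t_p}F_l\lesssim p^{A-4},\qquad\int_{t_q}^{t_p}F_p\gtrsim\mu_p(t_p-t_{p-1})^{1/N}\gtrsim p^{A-3}.
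$$
So between $t_q$ and $t_p$ the center of mass of the beads $p,\dots,l-1$ moves to the left by $\gtrsim p^{A-3}$. The center of mass of the particles with labels below $p$ moves to the right, and the two centers do not cross. Hence $X_{l-1}(t_q)-X_1(t_q)\gtrsim q^{2A-6}$. By (iii) there is $j$ with $q<j<l$ and $g_j(t_q)\gtrsim q^{2A-246}$. By \eqref{length}, $g_j$ varies by $\lesssim lq^{A+2}\lesssim q^{A+242}$ before $t_q$. Thus $g_j\ge q^A$ on $[t_{k_0},t_q]$.

Let $I'$ be the interaction energy of the beads $j,\dots,n$ among themselves. On $[t_{k_0},t_q]$ their velocity is $\nabla I'+f$ with $\|f\|\lesssim q^{-A(N-1)}$, and so $\dot I'\ge-\|f\|^2/4$. By \eqref{I},
$$
\mu_l^2\,\Gamma(g_l(t))\le I'(t)\le I(t_q)+Cq^{-A(N-2)}\lesssim q^{1-(A-1)(N-2)}.
$$
It follows that $g_l(t)\gtrsim l^{-2}q^{A-2}\gtrsim q^{A-482}$.

If instead $l\le k^{240}$ and $l\ne k$, we put $q=k$ and use \eqref{near}. In both cases $g_l(t)\gtrsim q^{A-1921}$, whereas $\max(l,k)^Bt^{1/(N+1)}\lesssim q^{240B+AN/(N+1)}$. This proves (ii).
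\end{proof}

\noindent{\bf Remark.} With $\mu_k=k^{-\alpha}$, Step 2 gives a gain when $\alpha<\frac{2N-2}{N+1}$. This is compatible with finite total mass exactly when $N>3$.

\section{Bubbles: confinement, accretion and separation}\label{sec:pde}

\subsection{Clusters and barriers}

Besides (II), we use three known facts.
\begin{itemize}
\item[(F1)] Each admissible datum has a unique global solution. It conserves mass and is bounded in terms of $N$, $m$ and $\|\rho_0\|_*$ \cite{S,BRB}.
\item[(F2)] A bounded nonnegative weak solution of $u_t=\Delta u^m-\nabla\cdot(ub)$ in $B_1\times(-1,0]$, with $b$ bounded, is H\"older continuous in $B_{1/2}\times(-\frac14,0]$. The estimate depends only on $N$, $m$ and the bounds for $u$ and $b$ (\cite[Theorem A]{HZ}; see also \cite{DB}).
\item[(F3)] Minimizing sequences for $E$ with given mass are relatively compact in $L^1$ up to translations \cite[Section II]{L}.
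\end{itemize}

Until the last step of this section, the datum is a finite sum of translated stationary states with disjoint supports. Extend $\rho$ to earlier times by its initial value, giving each summand its own Newtonian field as drift. Then (F2) shows that $\rho$, and hence $\nabla c$, is uniformly H\"older continuous up to the initial time. By parabolic regularity, $\rho$ is a classical solution of
\begin{equation}\label{classical}
\rho_t+\nabla c\cdot\nabla\rho=\Delta\rho^m+\rho^2\qquad\mbox{in }\{\rho>0\}.
\end{equation}

\begin{defn}
A \emph{cluster} on a time interval is a function $\sigma=\zeta\rho\not\equiv0$, where $\zeta(x,t)$ is smooth and takes only the values $0$ and $1$ on $\{\rho>0\}$.
\end{defn}

A cluster inherits the spatial H\"older bound of $\rho$. All our control of supports comes from one barrier.

\begin{lemma}\label{barrier}
There is $C_0=C_0(N,m)$ with the following property. Let $\sigma$ be a cluster on $[T_0,T_1]$, let $h,\Lambda>0$ and $0\le\chi\le\frac14$, and put $Q=C_0(\Lambda+\Lambda^{m-1}h^{-2})$. Let
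$$
s(x,t)=\pm\big(\varrho(t)-|x-y(t)|\big)/h
$$
with $\varrho,y\in C^1$. Assume that $|x-y|\ge h$ on $\{0\le s\le1\}$, that $\{s\le1,\ \sigma>0\}$ is bounded, that $2Q\chi(T_1-T_0)\le1$, and that
\begin{gather*}
\sigma(T_0)\le\chi\Lambda\ \mbox{ on }\{s\le1\},\qquad\sigma\le\Lambda\ \mbox{ on }\{s=1\},\\
s_t+\nabla c\cdot\nabla s\ge Q\ \mbox{ on }\{0<s<1,\ \sigma>0\}.
\end{gather*}
Then $\sigma\le2\chi\Lambda$ on $\{s\le0\}$.
\end{lemma}

\begin{proof}
Fix $\nu\ge3$ with $(\nu-1)(m-1)\ge2$. Let $\psi$ solve $\dot\psi=Q\psi^2$ with $\psi(T_0)$ slightly larger than $\chi$, so that $0<\psi\le1$. Put $w=\Lambda(\psi+s_+^\nu)$ on $\{s\le1\}$. Since $|\nabla s|\le h^{-1}$ and $|\Delta s|\le Nh^{-2}$ on $\{0\le s\le 1\}$,
$$
\Delta w^m\le C\Lambda^mh^{-2}(\psi^{m-1}+s_+)s_+^{\nu-2}\le C\Lambda^mh^{-2}(\psi^2+s_+^{\nu-1}),
$$
by Young's inequality. Also $w^2\le2\Lambda^2(\psi^2+s_+^{\nu-1})$. Where $\sigma>0$ and $s<1$ we have $w_t+\nabla c\cdot\nabla w\ge\Lambda Q(\psi^2+s_+^{\nu-1})$. So, for $C_0$ large, $w$ is a strict supersolution of \eqref{classical} there. As $w$ is positive and exceeds $\sigma$ on the parabolic boundary, there can be no first contact point. Now let $\psi(T_0)\downarrow\chi$.
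\end{proof}

Take the minus sign, $y$ constant, $\chi=0$, $\Lambda=\sup\rho$ and $\varrho=2h-v(t-T_0)$, with $v=hQ+\sup|\nabla c|$. We find that if $\rho(T_0)$ vanishes on $B_{3h}(y)$, then $\rho$ vanishes on $B_h(y)$ for a time $h/v$. Thus supports remain compact and cannot jump outward. This justifies the continuity arguments below, in which a bound on a support is assumed and then improved.

A cluster $\sigma$ has constant mass $\mu$ and solves
$$
\sigma_t=\Delta\sigma^m-\nabla\cdot\big(\sigma(\nabla\Gamma*\sigma+f)\big),\qquad f=\nabla\Gamma*(\rho-\sigma).
$$
Its center of mass $\bar x$ has velocity $\bar f=\mu^{-1}\int\sigma f$. Its \emph{radius} $r(t)$ is the maximum of $|x-\bar x|$ on $\supp\sigma(t)$, and its \emph{tide} $\kappa(t)$ is the Lipschitz constant of $f(t)$ on $\supp\sigma(t)$. On the support, $|f-\bar f|\le2\kappa r$. We also set
$$
\cE[\sigma]=E[\sigma]-E[U_\mu],\qquad d(\sigma)=\inf_y\|\sigma-U_\mu(\cdot-y)\|_* .
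$$

Let $p=\frac m{m-1}\sigma^{m-1}$ and $j=\sigma\nabla\Gamma*\sigma-\nabla\sigma^m$. Testing the equation with $(p-\epsilon)_+-\Gamma*\sigma$ and letting $\epsilon\to0$ gives $\frac d{dt}E[\sigma]=-D[\sigma]-\int j\cdot f$. Since $\int j=0$, we may replace $f$ by $f-\bar f$, and so
\begin{equation}\label{energy}
\frac d{dt}\cE[\sigma]\le-\frac12D[\sigma]+2\mu\kappa^2r^2 .
\end{equation}

\begin{lemma}\label{compact}
Let $\sigma_i\ge0$ be bounded in a H\"older space, with masses in a compact subset of $(0,\infty)$.
\begin{enumerate}
\item[(i)] If $\cE[\sigma_i]\to0$, then $d(\sigma_i)\to0$.
\item[(ii)] If the radii are bounded and $D[\sigma_i]\to0$, then $\cE[\sigma_i]\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (F3), (II) and interpolation. In (ii), $\sigma_i^m$ is bounded in $H^1$. After translations, a subsequence converges uniformly to a solution of $\nabla\sigma^m=\sigma\nabla\Gamma*\sigma$, which is a minimizer by (II).
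\end{proof}

Finally, let
$$
\theta=1+\tfrac N2(m-2)>0,\qquad\lambda_\mu=\mu^{1/\theta},\qquad\ell_\mu=\lambda_\mu^{(m-2)/2},\qquad\mbox{so that }\lambda_\mu\ell_\mu^N=\mu .
$$
The symmetry $\rho\mapsto\lambda_\mu^{-1}\rho(\ell_\mu x,t/\lambda_\mu)$ of (KS) turns a cluster of mass $\mu$ into one of mass $1$, and $U_\mu$ into $U:=U_1$. It divides the radius by $\ell_\mu$, and both $\kappa$ and $\int\kappa^2dt$ by $\lambda_\mu$. Let $R_*$ be the radius of $U$ and put $K=32(R_*+1)$.

\subsection{A bubble in a weak external field}

We first show that a bubble absorbs any sufficiently dilute matter around it.

\begin{prop}\label{absorb}
There are $\delta,C_1>0$, depending only on $N$ and $m$, with the following property. Let $\sigma$ be a cluster of mass $1$ on $[T_0,T_1]$ and let $R\ge K$. Assume that $d(\sigma)\le\delta$ and $\kappa\le\delta R^{-N}$ on $[T_0,T_1]$, that $r(T_0)\le R$, and that $\sigma(T_0)\le\delta R^{-N}$ outside some ball of radius $3K$. Then $r\le2R$ on $[T_0,T_1]$, and $r(t)\le K$ for $t\ge T_0+C_1R^N$.
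\end{prop}

\begin{proof}
We work as long as $r\le2R$. Here $o(1)$ denotes quantities that tend to zero with $\delta$, uniformly in $R$. Note that $|f-\bar f|=o(1)$ on the support.

{\it Step 1: The center of the core.} Fix a smooth compactly supported vector field $\Xi$ with $\Xi(x)=x$ on $B_{R_*+1}(0)$. If $|y-y_0|\le1$, then $\int\Xi(x-y)U(x-y_0)\,dx=y_0-y$. By the implicit function theorem there is a $C^1$ curve $y(t)$ with
$$
\int\Xi(x-y)\,\sigma\,dx=0,\qquad\|\sigma-U(\cdot-y)\|_*=o(1).
$$
Differentiating the first relation, with $\Xi$ evaluated at $x-y$, we get
$$
\Big(\int\sigma\,\nabla\Xi\Big)(\dot y-\bar f)=\int\sigma^m\Delta\Xi+\int\sigma\,\nabla\Xi\,\big(\nabla\Gamma*\sigma+f-\bar f\big).
$$
The matrix on the left is close to the identity. The right side vanishes when $\sigma=U(\cdot-y)$ and $f=\bar f$. Hence $|\dot y-\bar f|=o(1)$.

{\it Step 2: The density outside the core.} Take $s=7K+1-|x-y|$ and $h=1$. On $\{0<s<1,\ \sigma>0\}$, Newton's theorem gives $s_t+\nabla c\cdot\nabla s\ge\phi(7K+1)-o(1)$. Fix $\Lambda$ so small that $Q\le\phi(7K+1)/2$. On $\{s=1\}$ we have $\sigma=o(1)\le\Lambda$. The ball of radius $3K$ in the hypothesis contains $y(T_0)$, so it does not meet $\{s\le1\}$. Lemma \ref{barrier} with $\chi=\delta R^{-N}/\Lambda$ gives
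\begin{equation}\label{dilute}
\sigma\le2\delta R^{-N}\quad\mbox{outside }B_{8K}(y),\qquad\mbox{for }t-T_0\le\frac{\Lambda R^N}{2Q\delta}.
\end{equation}

{\it Step 3: Halving the radius.} There are $\epsilon_1,C_2>0$ with the following property. Let $K/2\le S\le R$ and $r(t')\le S$. Suppose that, during $[t',t'+C_2S^N]$ and as long as $r\le2S$,
\begin{equation}\label{halve}
\sigma\le\epsilon_1S^{-N}\quad\mbox{outside }B_{S/8}(\bar x).
\end{equation}
Then $r\le5S/4$ on this interval, and $r\le S/2$ at its end.

Indeed, while $r\le2S$, the matter outside $B_{S/8}(\bar x)$ has mass at most $C\epsilon_1$ and creates a field of size at most $C\epsilon_1S^{1-N}$. Moreover $|f-\bar f|\le4\delta S^{1-N}$. The attraction of the mass in $B_{S/8}(\bar x)$ therefore dominates: for some $\beta=\beta(N)>0$,
$$
(\nabla c-\bar f)\cdot\frac{x-\bar x}{|x-\bar x|}\le-2\beta S^{1-N}\qquad\mbox{if }\sigma>0,\quad\frac S4\le|x-\bar x|\le\frac{5S}4 .
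$$
We apply Lemma \ref{barrier} with the plus sign, center $\bar x$, $h=S/4$, $\Lambda=\epsilon_1S^{-N}$, $\chi=0$ and $\varrho=\frac54S-\beta S^{1-N}(t-t')$, until $\varrho=S/2$. The required inequality $Q\le4\beta S^{-N}$ holds for small $\epsilon_1$, because $N(m-1)+2>N$ and $S\ge1$. This proves the claim, with $C_2=3/(4\beta)$.

{\it Step 4: Iteration.} We use Step 3 successively with $S=\max(2^{-i}R,K/2)$, $i\ge0$. The value $K/2$ is reached within a time $2C_2R^N$, which is covered by \eqref{dilute} if $\delta$ is small. It remains to check \eqref{halve}. While $r\le2S$,
$$
|\bar x-y|=\Big|\int(x-y)\big(\sigma-U(\cdot-y)\big)\,dx\Big|=o(1)\,S,
$$
so $B_{S/8}(\bar x)$ contains $B_{S/16}(y)$. If $S>128K$, then \eqref{halve} follows from \eqref{dilute}. Otherwise it follows from Step 1, since $S/16>R_*$. The proposition holds with $C_1=2C_2$.
\end{proof}

\begin{lemma}\label{bead}
Let $\sigma$ be a cluster of mass $1$ on $[T_0,T_1]$ such that $\sigma(T_0)$ is a translate of $U$, and suppose that $\kappa\le\Theta$.
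\begin{enumerate}
\item[(i)] For each $\epsilon>0$ we have $\sigma\le\max(C_\epsilon,\epsilon\Theta)$, where $C_\epsilon=C_\epsilon(N,m)$.
\item[(ii)] There is $\delta_1=\delta_1(N,m)>0$ such that $\Theta+\int\kappa^2dt\le\delta_1$ implies $r\le2K$.
\item[(iii)] For $t'\le t\le t'+T$, the radius $r(t)$ is bounded in terms of $N$, $m$, $\Theta$, $T$ and $r(t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\sigma$ to $t<T_0$ as a stationary state, with $f=0$. Replace $f(t)$ by an extension of its restriction to $\supp\sigma(t)$ with Lipschitz constant at most $N\Theta$.

(i) Suppose that $\sigma$ attains its maximum $L\ge\max(1,\epsilon\Theta)$ at $(x_0,t_0)$. Rescale so that the maximum is $1$. The mass becomes $L^{-\theta}\le1$ and the tide is at most $1/\epsilon$. In the frame that follows the integral curve of $f$ through $(x_0,t_0)$, the drift is bounded on the unit ball in terms of $\epsilon$. By (F2), the rescaled density is at least $1/2$ on a ball whose radius depends only on $N,m,\epsilon$. This bounds $L^{-\theta}$ from below.

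(ii) If $\Theta\le1$, then (i) and (F2), used in the same frames, bound a H\"older norm of $\sigma(t)$. As long as $r\le3K$, \eqref{energy} gives $\cE[\sigma]\le18K^2\delta_1$. For small $\delta_1$, Lemma \ref{compact} gives $d(\sigma)\le\delta$, and Proposition \ref{absorb} with $R=K$ gives $r\le2K$.

(iii) Use Lemma \ref{barrier} with $s=\varrho-|x-\bar x|$, $\chi=0$, and $\Lambda$ the bound from (i). Let $\varrho(t')=r(t')+2$ and $\dot\varrho=Q+\sup|\nabla\Gamma*\sigma|+4\Theta\varrho$. The hypotheses hold as long as $r\le2\varrho$, and the conclusion is $r\le\varrho$.
\end{proof}

\subsection{Following the chain: Proof of Theorem \ref{main}}

Fix $b\ge2$ such that $\lambda_\mu^{-1},\ell_\mu\le k^{b-1}$ whenever $\mu=k^{-11/10}$, $k\ge1$. Let $B=2b+3N+5$, and let $A$ and $X$ be as in Proposition \ref{chain}. In Steps 1--4, $o(1)$ denotes quantities that tend to zero as $k_0\to\infty$, uniformly in $n$, the indices and the time.

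\medskip
{\it Step 1: A moving family of balls.} Put
$$
\tau_k=t_k-k^{NB},\qquad\tau_k'=t_k+k^{NB+1}\qquad(k>k_0),\qquad\tau_{k_0}=\tau'_{k_0}=t_{k_0}.
$$
Then $\tau_k'<(t_k+t_{k+1})/2<\tau_{k+1}$. From time $\tau_k$ on, we count bead $k$ as a part of particle $J$. So for $t\in[\tau_{k-1},\tau_k)$ we have bodies labelled by $i\in\cI_k$, with masses $\mu_i$ and centers of mass $\bar X_i$. We place them on the axis $\R e_1$, and surround body $i$ by the ball $\mathcal B_i$ of center $\bar X_ie_1$ and radius
$$
R_i=\max(i,k)^b,\qquad\mbox{except that }R_J=k^{B+1}\mbox{ for }t<\tau'_{k-1}.
$$
By Proposition \ref{chain}, for $i<j$ in $\cI_k$,
\begin{equation}\label{dist}
\bar X_j-\bar X_i\gtrsim
\begin{cases}
k^{-3}(t_k-t)^{1/N}\ge k^{B-3}&\mbox{if }j=k\mbox{ and }t\ge\tau'_{k-1},\\
\max(j,k)^B\,t^{1/(N+1)}&\mbox{otherwise.}
\end{cases}
\end{equation}
In particular $R_i+R_j=o(1)(\bar X_j-\bar X_i)$.

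For $a\in[-1,1]^{\cI_{k_0+1}}$, let $\rho$ be the solution with
$$
\rho(t_{k_0})=\sum_iU_{\mu_i}\big(\cdot-(X_i(t_{k_0})+a_i)e_1\big).
$$
These solutions have a H\"older bound independent of $a$, $n$ and $k_0$. Testing with $\rho^m$ gives $\int_t^{t+1}\|\nabla\rho^m\|_2^2\lesssim1$. By compactness and uniqueness, $\rho$ depends continuously on $a$ for locally uniform convergence. By uniqueness, it is symmetric about the axis. Define
$$
\sigma_i=\rho\,1_{\mathcal B_i},\qquad z_i=\frac1{\mu_i}\int(x\cdot e_1-\bar X_i)\,\sigma_i\,dx,\qquad\alpha_{ij}=\frac{(N-1)\mu_j}{\omega|\bar X_i-\bar X_j|^N},
$$
$$
\eta_i=\frac1{\mu_i}\sum_{j\ne i}\int\sigma_i\,\partial_1\Gamma*\sigma_j\,dx-\frac{d\bar X_i}{dt}-\sum_{j\ne i}\alpha_{ij}(z_i-z_j).
$$

Call $T<\tau_n$ \emph{good} if, for all $t\le T$, each $\sigma_i$ has mass $\mu_i$ and $\rho$ is supported in the union of the closed balls with centers $\bar X_ie_1$ and radii $R_i/2$. The initial time is good. Up to a good time, the $\sigma_i$ are clusters on each $[\tau_{k-1},\tau_k)$, with centers $(\bar X_i+z_i)e_1$, and
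\begin{equation}\label{z}
\dot z_i=\sum_{j\ne i}\alpha_{ij}(z_i-z_j)+\eta_i .
\end{equation}
At $\tau_k$, the new $z_J$ is the mass-weighted mean of the old $z_J$ and $z_k$.

Expand $\partial_1\Gamma$ to first order about $(\bar X_i-\bar X_j)e_1$, both for the clusters and for the point masses. Up to a good time, this gives $|\eta_i|\lesssim\sum_j\mu_j(R_i+R_j)^2|\bar X_i-\bar X_j|^{-N-1}$. By \eqref{dist},
\begin{equation}\label{err}
|\eta_i|\le\varepsilon(t):=C\big(k^{-2}t^{-1}+k^{2b+3N+3}(t_k-t)^{-1-1/N}\big)\quad\mbox{on }[\tau_{k-1},\tau_k).
\end{equation}
The integral of $\varepsilon$ over this interval is $\lesssim k^{-2}$. Hence $\int_{t_{k_0}}^{\tau_n}\varepsilon\le1$ for large $k_0$.

\medskip
{\it Step 2: Choice of the initial positions.} For any $a$, let $\tilde\eta_i$ be $\eta_i$ truncated to $[-\varepsilon,\varepsilon]$. Solve
$$
\dot w_i=\sum_{j\ne i}\alpha_{ij}(w_i-w_j)+\tilde\eta_i
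$$
backward from $w(\tau_n^-)=0$, with $w_J(\tau_k^-)=w_k(\tau_k^-)=w_J(\tau_k)$ and the other components continuous. Since $\alpha_{ij}\ge0$, the maximum principle holds backward in time, and $|w_i|\le\int\varepsilon\le1$. So $a\mapsto w(t_{k_0})$ is a continuous map of the cube into itself. By Brouwer's theorem it has a fixed point, which we choose as $a$.

Up to a good time, the truncation is inactive by \eqref{err}. Then $z$ and $w$ solve the same linear initial value problem \eqref{z}, with the same rule at the times $\tau_k$. Therefore
\begin{equation}\label{zbound}
|z_i|\le1 .
\end{equation}
In the next two steps we work up to a good time and show that the radius of each $\sigma_i$ is $o(1)R_i$.

\medskip
{\it Step 3: The clusters $i\neq J$.} By \eqref{dist}, on $[\tau_{k-1},\tau_k)$ the field of the other clusters has a Lipschitz constant on $\mathcal B_i$ that satisfies
\begin{equation}\label{tide}
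\kappa_i\lesssim\max(i,k)^{-NB}\,t^{-N/(N+1)}+1_{\{i\le k,\ t\ge\tau'_{k-1}\}}\frac{k^{3N}}{t_k-t}.
\end{equation}
For bead $i$, up to time $\tau_i$, this gives $\sup\kappa_i+\int\kappa_i^2\lesssim i^{6N-NB}=o(1)\lambda_{\mu_i}$. For $i<J$ the same quantity is $o(1)$. By Lemma \ref{bead}(ii), the radius of $\sigma_i$ is at most $2K\ell_{\mu_i}=o(1)R_i$.

\medskip
{\it Step 4: Accretion.} Let $\sigma$ be the cluster issued from the $J$-th stationary state, to which we add bead $k$ at a time $\tau_k^*\in(\tau_k,\tau_k')$ chosen below. Thus $\sigma=\sigma_J$ except on the intervals $[\tau_k,\tau_k^*)$. Its mass $\mu$ lies in $[M_J/2,M_J]$, and it inherits the H\"older bound of $\rho$. By Lemma \ref{compact} there is $\delta_2>0$ such that $\cE[\sigma]\le\delta_2$ implies $d\le\delta$ after rescaling to unit mass. We work as long as $\cE[\sigma]\le\delta_2$, and prove by induction that $\sigma$ has radius at most $K\ell_\mu$ at each time $\tau_k'$. This is true at $\tau'_{k_0}$.

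Assume it at $\tau'_{k-1}$. By Proposition \ref{absorb} with $R=K$, the radius then stays below $2K\ell_\mu$ as long as the tide is $o(1)$. By \eqref{tide}, this is so until $\tau_k$.

From $\tau_k$ on, let $\sigma'$ be the cluster of bead $k$, let $\lambda=\lambda_{\mu_k}=o(1)$, and let $\xi$ be the distance between the centers of $\sigma$ and $\sigma'$. By \eqref{zbound} and Proposition \ref{chain}(i), $k^{B-3}\lesssim\xi(\tau_k)\lesssim k^B$, so $\lambda\xi^N$ is initially large. We follow the two clusters as long as their radii are below $\xi/10$. By \eqref{tide}, the remaining clusters produce a tide $o(1)k^{-NB}$ on $\mathcal B_J$. Hence the mutual attraction dominates, and
\begin{equation}\label{fall}
-\frac d{dt}\xi^N\gtrsim1,\qquad\kappa'\le C_3\xi^{-N},
\end{equation}
where $\kappa'$ is the tide of $\sigma'$. In particular $\int_{\tau_k}^t\kappa'^2\lesssim\xi(t)^{-N}$. So Lemma \ref{bead}(ii) applies to $\sigma'$ until $\lambda\xi^N$ has decreased to a suitable large constant.

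Given a small $\epsilon>0$, let $\tau_k^*$ be the later time at which $\lambda\xi^N$ reaches a small constant $\epsilon'\le\epsilon C_3/C_\epsilon$. In the units of $\sigma'$, this second phase has bounded duration and bounded tide. By Lemma \ref{bead}(iii), the radius of $\sigma'$ is $\lesssim\ell_{\mu_k}\lesssim\mu_k^{1/N}\xi$ throughout. Also $\xi\gtrsim\lambda^{-1/N}$ is large, so $\sigma$ has tide $o(1)$ and radius at most $2K\ell_\mu=o(1)\xi$. The two radii therefore remain below $\xi/10$ until $\tau_k^*$. By \eqref{fall}, $\tau_k^*-\tau_k\lesssim k^{NB}$. By Lemma \ref{bead}(i),
$$
\sigma'(\tau_k^*)\le\lambda\max(C_\epsilon,\epsilon C_3/\epsilon')=\epsilon\,C_3\,\xi(\tau_k^*)^{-N}.
$$

We now replace $\sigma$ by $\sigma+\sigma'$. If $\epsilon$ was fixed small enough, Proposition \ref{absorb} applies on $[\tau_k^*,\tau'_k]$ after rescaling, with $R=2\xi(\tau_k^*)/\ell_\mu$. So $\sigma_J$ has radius $\lesssim k^B=o(1)R_J$ on $[\tau_k,\tau'_k)$, and radius at most $K\ell_\mu$ on $[\tau_k+Ck^{NB},\tau'_k]$. This closes the induction.

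It remains to bound the energy. The addition of $\sigma'$ increases $\cE$ by $\lesssim\mu_k$, since the supports are disjoint and $\rho$ is bounded. By \eqref{tide} and \eqref{fall}, the integrals of $\kappa^2r^2$ over $[\tau'_{k-1},\tau_k]$, $[\tau_k,\tau_k^*]$ and $[\tau_k^*,\tau'_k]$ are respectively
$$
\lesssim k^{6N-NB},\qquad\lesssim\mu_k^2+k^{-2NB},\qquad\lesssim k^{2B-2NB}.
$$
All three are $\lesssim\mu_k$. Summing in \eqref{energy}, we obtain
\begin{equation}\label{almost}
\cE[\sigma(t')]+\frac12\int_t^{t'}D[\sigma]\le\cE[\sigma(t)]+Ck^{-1/10},\qquad\tau'_k\le t\le t'.
\end{equation}
As $\cE$ vanishes initially, $\cE[\sigma]=o(1)$, also just after each addition. Hence the threshold $\delta_2$ is never reached.

By Steps 3 and 4 and \eqref{zbound}, the supports lie in the balls of radii $R_i/4$. At $\tau_k$ the new ball $\mathcal B_J$ is much larger than the pair that it replaces, and $\sigma_J$ has contracted before $R_J$ drops at $\tau_k'$. By continuity and finite speed of propagation, every $T<\tau_n$ is good.

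\medskip
{\it Step 5: Relaxation and the limit $n\to\infty$.} We now fix $k_0$. Inequality \eqref{almost} also holds for $\sigma_1,\dots,\sigma_{J-1}$, by \eqref{energy} and \eqref{tide}. So each of the $J$ large clusters has bounded total dissipation. Their radii are bounded on $[\tau'_k,\tau_{k+1}]$, and the length of this interval tends to infinity with $k$. By Lemma \ref{compact}(ii), $\cE$ is small at some time in this interval when $k$ is large. By \eqref{almost} it remains small, and then so does $d$. The rest of $\rho(t)$ has mass $\lesssim k^{-1/10}$ and a uniform H\"older bound.

Hence there are points $x_i(t)\in\mathcal B_i$ and a function $\varepsilon_0(t)\to0$, independent of $n$, such that
\begin{equation}\label{final}
\Big\|\rho(t)-\sum_{i=1}^JU_{M_i}(\cdot-x_i(t))\Big\|_*\le\varepsilon_0(t),\qquad t<\tau_n .
\end{equation}
By Proposition \ref{chain}(ii)--(iv), these points satisfy the bounds in Theorem \ref{main}(ii) for large $t$, and they are bounded independently of $n$ for each $t$. The initial position of bead $l$ is $\lesssim l^{A+1}$.

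Along a subsequence $n\to\infty$, all initial positions converge. The data then converge in $\|\cdot\|_*$ to a sum $\rho_0$ of stationary states with disjoint supports and total mass $M$. Since $\nabla U_\mu^m=U_\mu\nabla\Gamma*U_\mu$, we have $\|\nabla U_\mu^m\|_2^2\lesssim\mu$ for $\mu\le M$, and $\rho_0$ is admissible. By the uniform bounds of Step 1, the solutions converge locally uniformly to the solution with datum $\rho_0$. For each $t$, \eqref{final} passes to the limit by Fatou's lemma. After a shift of time, this proves (i) and (ii).

Finally, $\sum\mu_l\,l^{s(A+1)}<\infty$ for small $s>0$. The beads have small total mass and small height when $k_0$ is large. This proves (iii). \qed

\section{Absence of dispersion: Proof of Theorem \ref{nodisp}}\label{sec:nodisp}

Here $N\ge3$. The virial identity requires a second moment, so we replace it by testing with the torsion functions of the level sets.

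\begin{lemma}\label{torsion}
Let $\Omega$ be a bounded open set, let $u\in H_0^1(\Omega)$ solve $-\Delta u=1$, and let $V=\Gamma*1_\Omega$. Then $N(u+|\nabla V|^2)\le(N-2)V$ in $\Omega$.
\end{lemma}

\begin{proof}
For a unit vector $e$ and $a>0$,
$$
2a\,\partial_eV(x)-(N-2)V(x)=\frac1\omega\int_{\Omega-x}\frac{2a\,y\cdot e-|y|^2}{|y|^N}\,dy\le\frac{a^2}N .
$$
Indeed, the integrand is positive exactly on $B_a(ae)$, and the value for this ball follows from Newton's theorem. Optimizing in $e$ and $a$ shows that $P=(N-2)V-N|\nabla V|^2\ge0$ on $\R^N$. In $\Omega$ we have $-\Delta P=N-2+2N|\nabla^2V|^2\ge N$. The maximum principle gives $P\ge Nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodisp}]
Constants may now depend on $\rho_0$. For $t\ge1$, $\rho$ is uniformly H\"older continuous by (F1) and (F2). As in the derivation of \eqref{energy}, $\dot E=-D$.

Fix a time at which $D$ is finite. Let $u_s$ and $V_s$ be the functions of Lemma \ref{torsion} for the bounded open set $\Omega_s=\{\rho>s\}$. For $s<s'$ we have $\int u_{s'}=\|\nabla u_{s'}\|_2^2=\int\nabla V_s\cdot\nabla u_{s'}$, so $\int u_{s'}\le\int_{\Omega_{s'}}|\nabla V_s|^2$. The layer cake formula and the lemma give
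\begin{equation}\label{layer}
\int_0^\infty\!\!\int\rho\,u_s\,dx\,ds\le\iint_{s<s'}\int_{\Omega_{s'}}\big(u_s+|\nabla V_s|^2\big)\,dx\,ds\,ds'\le\frac{N-2}{2N}\int\rho\,c\,dx .
\end{equation}
Let $p(s)=\frac m{m-1}s^{m-1}$. By Sobolev's inequality, $\|\nabla u_s\|_2^2\lesssim|\Omega_s|^{1+2/N}\lesssim s^{-1-2/N}$. Therefore
$$
\int\big(p(\rho)-p(s)\big)_+-\int\rho\,u_s=\int\nabla\big(p(\rho)-c\big)\cdot\nabla u_s\lesssim\sqrt D\,s^{-1-1/N}.
$$
The integral of the first term over $s>0$ is $H:=\int\rho^m$. For any $\lambda,\epsilon>0$, the range $s<\lambda$ contributes at most $\int p(\rho)\min(\rho,\lambda)\le\epsilon H+C_\epsilon\lambda^{m-1}$. Integrating over $s>\lambda$ and using \eqref{layer}, we get
$$
(1-\epsilon)H-\frac{N-2}{2N}\int\rho\,c\le C_\epsilon\lambda^{m-1}+C\lambda^{-1/N}\sqrt D .
$$

Suppose that $E\ge0$ for all times, and put $\gamma=N(m-1)>N-2$. The left side is then at least $(1-\epsilon-\frac{N-2}\gamma)H$. Choosing $\epsilon$ small and $\lambda^{m-1}$ a small multiple of $H$, we find
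$$
-\dot E=D\gtrsim H^{2+2/\gamma}\gtrsim E^{2+2/\gamma}.
$$
Thus $E\lesssim t^{-\gamma/(\gamma+2)}$. Each interval $[t,2t]$ contains a time at which $D\le E[\rho(t)]/t$, and at that time $H\lesssim t^{-\gamma/(\gamma+2)}$.

On the other hand, summing over dyadic intervals gives $\int_1^t\sqrt D\lesssim t^{1/(\gamma+2)}$. For a cutoff function $\zeta$ we have $|\frac d{dt}\int\zeta(x/R)\rho\,dx|\lesssim\sqrt D/R$. So half of the mass stays in a ball of radius $Ct^{1/(\gamma+2)}$. As $E\ge0$,
$$
H\gtrsim\int\rho\,c\gtrsim t^{-(N-2)/(\gamma+2)} .
$$
This contradicts the previous bound for large $t$, since $\gamma>N-2$.

Hence $E$ becomes negative, and from then on $\int\rho\,c$ is bounded below by a positive constant. Since $\|c\|_\infty\lesssim\|\rho\|_\infty^{1-2/N}$, so is $\|\rho(t)\|_\infty$. The uniform H\"older bound gives the last assertion.
\end{proof}

\begin{thebibliography}{99}\small

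\bibitem{BRB} J. Bedrossian, N. Rodr\'iguez and A. L. Bertozzi, \emph{Local and global well-posedness for aggregation equations and Patlak-Keller-Segel models with degenerate diffusion}, Nonlinearity 24 (2011), 1683--1714.

\bibitem{BCC} A. Blanchet, E. A. Carlen and J. A. Carrillo, \emph{Functional inequalities, thick tails and asymptotics for the critical mass Patlak-Keller-Segel model}, J. Funct. Anal. 262 (2012), 2142--2230.

\bibitem{BCL} A. Blanchet, J. A. Carrillo and Ph. Lauren\c{c}ot, \emph{Critical mass for a Patlak-Keller-Segel model with degenerate diffusion in higher dimensions}, Calc. Var. Partial Differential Equations 35 (2009), 133--168.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BC} F. Buseghin and C. Collot, \emph{Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller-Segel system}, arXiv:2606.20870.

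\bibitem{CCY} J. A. Carrillo, K. Craig and Y. Yao, \emph{Aggregation-diffusion equations: dynamics, asymptotics, and singular limits}, in Active Particles, Vol. 2, Birkh\"auser, 2019.

\bibitem{CFP} J. A. Carrillo, L. C. F. Ferreira and J. C. Precioso, \emph{A mass-transportation approach to a one dimensional fluid mechanics model with nonlocal velocity}, Adv. Math. 231 (2012), 306--327.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019), 889--977.

\bibitem{CS} J. A. Carrillo and Y. Sugiyama, \emph{Compactly supported stationary states of the degenerate Keller-Segel system in the diffusion-dominated regime}, Indiana Univ. Math. J. 67 (2018), 2279--2312.

\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, \emph{Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations}, Rev. Mat. Iberoam. 27 (2011), 273--302.

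\bibitem{DB} E. DiBenedetto, \emph{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. 32 (1983), 83--118.

\bibitem{HZ} S. Hwang and Y. P. Zhang, \emph{Continuity results for degenerate diffusion equations with $L^p_tL^q_x$ drifts}, Nonlinear Anal. 211 (2021); arXiv:1906.04961.

\bibitem{KY} I. Kim and Y. Yao, \emph{The Patlak-Keller-Segel model and its variations: properties of solutions via maximum principle}, SIAM J. Math. Anal. 44 (2012), 568--602.

\bibitem{LY} E. H. Lieb and H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. 112 (1987), 147--174.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{Shu} R. Shu, \emph{Equilibration of aggregation-diffusion equations with weak interaction forces}, arXiv:2003.04230.

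\bibitem{Str} G. Str\"ohmer, \emph{Stationary states and moving planes}, Banach Center Publ. 81 (2008), 501--513.

\bibitem{S} Y. Sugiyama, \emph{Global existence in sub-critical cases and finite time blow-up in super-critical cases to degenerate Keller-Segel systems}, Differential Integral Equations 19 (2006), 841--876.

\bibitem{W} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}
\end{document}
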